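\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large\bf The Cauchy problem for the Pavlov equation\\ with arbitrary data of finite energy}
\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the spectral transform for vector fields to rough potentials of any size, and use it to solve the Pavlov equation globally in time when the datum satisfies only $v_x,v_{xx}\in L^2(\RR^2)$. The second norm is critical for the scaling. The weak solutions obtained are strong limits of smooth ones, are continuous in time, and conserve both norms exactly. For a dense $G_\delta$ set of data the limit is unique. The main tool is a nonlinear Plancherel formula, which expresses $\iint v_{xx}^2$ as the integral of the Loewner energy of a family of spectral curves.
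\end{abstract}

\section{Introduction}
Integrable dispersionless PDEs are the commutation conditions of vector fields depending on a spectral parameter. Manakov and Santini developed a formal Inverse Spectral Transform (IST) for them \cite{MS1,MS2}. The basic test case for a rigorous theory is the Pavlov equation \cite{Pavlov,Duna}
\begin{equation}\label{pav}
v_{xt}+v_{yy}+v_xv_{xy}-v_yv_{xx}=0,\qquad v=v(x,y,t)\in\RR,
\end{equation}
which occurs in the theory of hydrodynamic chains and in Einstein--Weyl geometry. With $u=v_x$ and $w=v_y$, its Lax pair reads
\begin{equation}\label{lax}
L_\lambda\Psi:=\Psi_y+(\lambda+u)\Psi_x=0,\qquad \Psi_t=\lambda\Psi_y+w\Psi_x .
\end{equation}

Grinevich, Santini and Wu \cite{GSW} justified the IST for (\ref{pav}) and obtained global solutions for data that are smooth, compactly supported and small. Wu \cite{Wu} treated large smooth data for short times, and the nonlocal behavior at $t=0$ was analyzed in \cite{GS}. These works start from the trajectories of $dx/dy=\lambda+u(x,y)$, so they need enough regularity for this ODE to define a flow.

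The equation suggests a much larger class of data. Smooth decaying solutions conserve $\|v_x\|$ and $\|v_{xx}\|$, where $\|\cdot\|$ is the $L^2$ norm. We therefore introduce the energy space
\[
X=\{u:\RR^2\to\RR\ |\ \|u\|_X^2=\|u\|^2+\|u_x\|^2<\infty\}.
\]
Its elements may be unbounded and need have no regularity in $y$. The norm $\|v_{xx}\|$ is invariant under the scaling $v\mapsto av(x/a,y/a,t/a)$. For comparison, the local theory of quasilinear wave equations $g^{ij}(\partial v)\partial_{ij}v=0$ in two space dimensions, with data on a spacelike plane, requires more than $11/4$ derivatives in $L^2$ \cite{ST}. For timelike minimal surfaces the threshold has been lowered to $19/8$ \cite{AIT}.

A \emph{weak solution} is a function with $v,v_x,v_y\in L^2_\loc(\RR^3)$ which satisfies the divergence form of (\ref{pav}),
\begin{equation}\label{weak}
u_t+(w+u^2)_y-(uw)_x=0 .
\end{equation}
We identify solutions that differ by a function of $t$. In Section~\ref{S:reg} we construct a family of global smooth decaying solutions, called \emph{regular}. A weak solution is \emph{admissible} if there are regular solutions $v^n$ such that $v^n_x\to v_x$ in $C([-T,T];X)$ for every $T$, and $v^n_y\rightharpoonup v_y$ in $L^2_\loc(\RR^3)$. Our main result is the following.

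\begin{theorem}\label{T:main}
Let $v_0$ be any real function with $u_0=\partial_xv_0\in X$.
\begin{enumerate}
\item There is an admissible solution on $\RR^3$ with $v_x(0)=u_0$. Every such solution satisfies $v_x\in C(\RR;X)$ and
\[
\|v_x(t)\|=\|\partial_xv_0\|,\qquad \|v_{xx}(t)\|=\|\partial_x^2v_0\|,\qquad t\in\RR .
\]
\item If $v^n$ are admissible solutions and $v_x^n(0)\to u_0$ in $X$, then a subsequence of $v^n_x$ converges in $C([-T,T];X)$, for every $T$, to $v_x$, where $v$ is admissible.
\item For $u_0$ in a dense $G_\delta$ subset of $X$ the admissible solution is unique. For these data the whole sequence in part 2 converges.
\item Suppose also that $\partial_yv_0+(\partial_xv_0)^2\in L^2$, as is the case for every $v_0\in W^{2,2}(\RR^2)$. Then $v_y+v_x^2\in C(\RR;L^2)$, and its norm is conserved. After adding a function of $t$, we have $v\in C(\RR;W^{1,1}_\loc)$ and $v(0)=v_0$.
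\end{enumerate}
\end{theorem}

\begin{remark}
All three hypotheses of \cite{GSW} are removed; the solutions are then necessarily weak. We do not prove uniqueness for every datum in $X$, nor among weak solutions that are not admissible.
\end{remark}

Weak compactness alone would give inequalities in part 1. To exclude a loss of energy we attach to every $u\in X$ a family of Jordan curves $\Gamma_s$, $s\in\RR$, and prove in Theorem~\ref{T:curves} that
\begin{equation}\label{planch0}
\iint_{\RR^2} v_{xx}^2\,dx\,dy=\int_\RR I^L(\Gamma_s)\,ds ,
\end{equation}
where $I^L$ is the Loewner energy \cite{RW,Wang}. We then show that every weak limit of regular solutions moves these curves by translations.

Several ingredients are borrowed. The reduction of $L_\lambda\Psi=0$ to a Beltrami equation is from \cite{GSW}. The comparison of the Loewner energy of a leaf with the Dirichlet integral of the winding function of a foliation is due to Viklund and Wang \cite{VW1,VW2}. Spectral measures of a Lax operator serve as a source of compactness for the Benjamin--Ono equation \cite{KLV}. Our regular solutions come from the holomorphic discs of Shnirelman and Forstneri\v c \cite{Sh,Fo}; LeBrun and Mason \cite{LM} used holomorphic discs to construct Einstein--Weyl spaces.

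The longer technical proofs are collected in Section~\ref{S:est}.

\section{The Inverse Spectral Transform: an outline}\label{S:outline}
Throughout, $\lambda=s+i\delta$ with $\delta>0$, and $\mathcal H^2$ is the Hardy space of the upper half-plane $\CC^+$.

\textbf{The direct problem for smooth data.} We recall the results of \cite[Section 3]{GSW} that we use. They require no smallness. Let $v\in C_c^\infty(\RR^2)$, and let $\varphi_\pm$ be the solutions of $L_s\varphi=0$ equal to $x-sy$ for large $\pm y$. The scattering datum $\sigma$ is defined by $\varphi_+=\varphi_-+\sigma(\varphi_-,s)$. Let $\chi_\pm(\cdot,s)$ be holomorphic in $\CC^\pm$, vanish at infinity, and solve the shifted Riemann--Hilbert problem
\begin{equation}\label{shift}
\sigma(\xi,s)+\chi_+(\xi+\sigma(\xi,s),s)=\chi_-(\xi,s),\qquad\xi\in\RR .
\end{equation}
There is a unique solution $\Psi=x-\lambda y+\omega$ of $L_\lambda\Psi=0$ with $\omega\to0$ as $(x,y)\to\infty$. It is holomorphic in $\lambda$. The function $\omega(x,y,\cdot)$ belongs to $\mathcal H^2$, its boundary value lies in $W^{1,2}(\RR)$, and
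\begin{equation}\label{bdry}
\Psi(x,y,s)=\varphi_-+\chi(\varphi_-,s),\qquad\chi=\overline{\chi_-}.
\end{equation}
Thus for real $s$ the whole plane is mapped onto the curve $\Gamma_s=\{\xi+\chi(\xi,s):\xi\in\RR\}$.

\textbf{The direct problem for rough data.} For $u\in X$ we use only complex $\lambda$. The map $\Psi$ sends horizontal lines to the leaves of a foliation of $\CC$. The Dirichlet integral of the direction of the leaves is the Poisson integral of a spectral measure. As $\delta\to0$, the leaves merge into a single curve $\Gamma_s$ for almost every $s$.

\textbf{Evolution and the inverse problem.} The curves do not depend on time if $\Psi$ is normalized by $\Psi=x-\lambda y-\lambda^2t+o(1)$ at $\lambda=\infty$. We solve the inverse problem $\Psi(x,y,t,s)\in\Gamma_s$ only for $\chi\in C_c^\infty(\RR^2)$. This gives the regular solutions, and all others are reached as limits.

\section{Direct spectral transform}
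\subsection{The self-adjoint Lax operator}
For $u\in X$ we define $H=\partial_x^{-1}\partial_y+u$ in $L^2(\RR^2;\CC)$ on its maximal domain:
\[
Hf=g\quad\Longleftrightarrow\quad f,g\in L^2\ \text{ and }\ f_y+(uf)_x=g_x .
\]

\begin{lemma}\label{L:sa}
The operator $H$ is self-adjoint. If $u^n\rightharpoonup u$ in $X$, then $H^n\to H$ in the strong resolvent sense. If moreover $f^n\rightharpoonup f$ in $L^2$ and $H^nf^n$ is bounded, then $u^nf^n\to uf$ in distributions.
\end{lemma}
The proof is in Section~\ref{S:est}. Put $R_\lambda=(H+\lambda)^{-1}$ and
\[
A(\lambda)=\delta\|R_\lambda u\|^2,\qquad D(\lambda)=\delta\|R_\lambda u_x\|^2 .
\]
For any $g$, the function $\pi^{-1}\delta\|R_\lambda g\|^2$ is the Poisson integral of the spectral measure of $-H$ at $g$, whose mass is $\|g\|^2$. In particular $A$ and $D$ are nonnegative harmonic functions. They have finite boundary values $A(s)$, $D(s)$ almost everywhere.

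\subsection{The complex eigenfunction}
First let $u\in C_c^\infty(\RR^2)$, and put $r=|(x,y)|$. In the variable $x-\lambda y$, the equation $L_\lambda\Psi=0$ is a Beltrami equation with a smooth compactly supported coefficient \cite{GSW}. Its principal solution $\Psi=x-\lambda y+\omega$ is a diffeomorphism of $\RR^2$ onto $\CC$ and is holomorphic in $\lambda$ \cite{AIM}. Set
\[
q=\Psi_x,\qquad \ell=\log q .
\]
The Jacobian of $\Psi$ has modulus $\delta|q|^2$, so $q\neq0$. At infinity $\omega=O(r^{-1})$, and we choose the branch with $\ell=O(r^{-2})$.

On the plane of $z=\Psi$ we define two real functions by
\begin{equation}\label{Ytau}
Y\circ\Psi=-\delta y,\qquad\tau\circ\Psi=\Im\ell .
\end{equation}
The level curves of $Y$ are called \emph{leaves}. Their unit tangent is $e^{i\tau}$. For real $g\in C_c^\infty(\RR^2)$, a Cauchy transform in $z$ gives the solution $\psi=O(r^{-1})$ of $L_\lambda\psi=g$, and we put
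\[
U_\lambda g=(\Im\psi)\circ\Psi^{-1}.
\]
Gradients in the $z$-plane are written as complex numbers.

\begin{lemma}\label{L:id}
We have $q-1=-R_\lambda u$ and $\ell_x=-R_\lambda u_x$. For smooth real $\phi$ with $\nabla\phi\in L^2$,
\begin{gather}
\|\nabla U_\lambda g\|^2=\delta\|R_\lambda g\|^2,\qquad
\int_\CC\nabla U_\lambda g\cdot\nabla\phi=\int_{\RR^2}g_x\,\phi(\Psi),\label{iso}\\
\nabla Y=i+\nabla U_\lambda u=ie^{i\tau}|\nabla Y|,\qquad\nabla\tau=-\nabla U_\lambda u_x.\label{grad}
\end{gather}
In particular $\|\nabla Y-i\|^2=A(\lambda)$ and $\|\nabla\tau\|^2=D(\lambda)$. For every $y$,
\begin{equation}\label{excess}
\int_\RR(|q|-\Re q)\,dx\le\sqrt{A(\lambda)D(\lambda)},
\end{equation}
\begin{equation}\label{logq}
\log^-|q|\le\log2+2\|q-1\|_{L^2(dx)}\|\ell_x\|_{L^2(dx)} .
\end{equation}
For $P,P'\in\RR^2$, with $C$ depending only on bounds for $|\lambda|$ and $\|u\|$,
\begin{equation}\label{growth}
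|\omega(P)-\omega(P')|\le C(1+\|q-1\|)(1+|P-P'|)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Differentiating $L_\lambda\psi=g$ in $x$ gives $\psi_x=R_\lambda g$. This applies to $L_\lambda\omega=-u$ and $L_\lambda\ell=-u_x$. Since $L_\lambda\bar\Psi=2i\delta\bar q$, we have
\begin{equation}\label{chain}
L_\lambda(\phi\circ\Psi)=i\delta\bar q\,(\nabla\phi)\circ\Psi,\qquad
\|\nabla\phi\|^2=\delta^{-1}\|L_\lambda(\phi\circ\Psi)\|^2 .
\end{equation}
Similarly $L_\lambda\Im\psi=-\delta\bar\psi_x$, which gives the first formula in (\ref{iso}). By polarization, the left side of the second equals $-\Re\int\psi_xL_\lambda(\phi\circ\Psi)$. For $\phi\in C_c^\infty$ we integrate by parts, and the general case follows by density. Formulas (\ref{grad}) follow from the definitions and from (\ref{chain}) with $\phi=Y$.

The equations $q_y+((\lambda+u)q)_x=0$ and $|q|_y+((s+u)|q|)_x=\delta|q|\Im\ell_x$ give
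\[
\frac d{dy}\int(|q|-\Re q)\,dx=\delta\int(|q|-1)\Im\ell_x\,dx .
\]
Integrating from $y=-\infty$ we obtain (\ref{excess}). On a horizontal line, the set where $|q|<1/2$ has measure at most $4\|q-1\|^2_{L^2(dx)}$. Integrating $\Re\ell_x$ over one of its components gives (\ref{logq}).

Since $\Psi$ is a homeomorphism, its oscillation on a square is at most the length of the image of the boundary. Averaging over concentric squares, we get for a unit square $Q$
\begin{equation}\label{osc}
\operatorname{osc}_Q\Psi\le C\int_{2Q}|\nabla\Psi| .
\end{equation}
The functions $\omega_x=q-1$ and $\omega_y=-u-(\lambda+u)(q-1)$ have norm at most $C(1+\|q-1\|)$ in $L^1+L^2$. The means of $\omega$ over the unit squares centered at $P$ and $P'$ differ by at most $C\int|\nabla\omega|$, taken over a tube of area $C(1+|P-P'|)$. With (\ref{osc}), this proves (\ref{growth}).
\end{proof}

The function $Y$ has no local extrema. By Lebesgue's oscillation lemma, its modulus of continuity is therefore controlled by its local Dirichlet integrals, and so by a bound for $A(\lambda)$ alone.

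For the rest of this section we subtract from $\Psi$ its mean over $[0,1]^2$. This only translates the $z$-plane. By (\ref{iso}), $\nabla U_\lambda$ extends to all real $g\in L^2$, with norm at most $\delta^{-1/2}$.

\begin{proposition}\label{P:rough}
Fix $\lambda$, and let $u^k\in C_c^\infty$ converge to $u$ in $X$. Then
\[
\Psi^k\to\Psi\ \text{ in }W^{1,1}_\loc,\qquad\log|q^k|\to\log|q|\ \text{ in }L^1_\loc,\qquad
\nabla U^k_\lambda g\to\nabla U_\lambda g\ \text{ in }L^2,
\]
and $Y^k\to Y$ locally uniformly. The limits depend only on $u$. They satisfy $L_\lambda\Psi=0$, $Y\circ\Psi=-\delta y$, $\partial_x\log|q|=-\Re R_\lambda u_x$, the first formula in (\ref{iso}), and, almost everywhere, (\ref{excess}) and (\ref{growth}).

If $u^n\rightharpoonup u$ weakly in $X$, then $\Psi^n\to\Psi$ in $L^1_\loc$ and $Y^n\to Y$ locally uniformly.
\end{proposition}

For $u\in X$ we define $\tau$, up to a constant, by the last formula in (\ref{grad}). The proof of the proposition uses the next lemma, proved in Section~\ref{S:est}. In it $\lambda$ is allowed to vary.

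\begin{lemma}\label{L:comp}
Let $u^k,g\in C_c^\infty$ and $\lambda_k\in\CC^+$. Suppose that $\Psi^k\to\Psi^*$ in $W^{1,1}_\loc$, that $\log|q^k|$ is bounded in $L^1_\loc$, and that $\nabla\tau^k$ and $\nabla U^kg$ are bounded in $L^2$. Then $\nabla U^kg$ converges in $L^2$. The limit $\nabla U^*$ is determined by $\int\nabla U^*\cdot\nabla\phi=\int g_x\phi(\Psi^*)$ for $\phi\in C_c^\infty$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:rough}]
By Lemma~\ref{L:sa}, $q^k-1$ and $\ell^k_x$ converge in $L^2$. Since $\Psi^k_y=-(\lambda+u^k)q^k$, the $\Psi^k$ converge in $W^{1,1}_\loc$. The right side of (\ref{logq}) converges in $L^1_\loc$. Hence $q\ne0$ a.e., and $\log|q^k|$ converges by dominated convergence. Lemma~\ref{L:comp} gives the convergence of $\nabla U_\lambda^kg$ for $g\in C_c^\infty$, hence for all $g\in L^2$. The $Y^k$ are equicontinuous, their gradients converge, and (\ref{Ytau}) fixes the additive constant. The listed relations and the modulus of continuity of $Y$ pass to the limit.

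For $\phi\in C_c^\infty(\CC)$, (\ref{growth}) shows that the $\phi(\Psi^k)$ have a common compact support. So we also obtain
\begin{equation}\label{lapY}
\int\nabla Y\cdot\nabla\phi=\int u_x\,\phi(\Psi).
\end{equation}

Now let $u^n\rightharpoonup u$. By Lemma~\ref{L:sa}, $q^n-1\rightharpoonup q-1$ and $\nabla\Psi^n\to\nabla\Psi$ in distributions. These gradients are bounded in $L^1_\loc$, so $\Psi^n\to\Psi$ in $L^1_\loc$. By (\ref{growth}), $\phi(\Psi^n)\to\phi(\Psi)$ in $L^2$. Then (\ref{lapY}) gives $\nabla Y^n-i\rightharpoonup\nabla Y-i$, and we conclude by equicontinuity as before.
\end{proof}

\subsection{The spectral curves}
We now let $\delta\to0$, and indicate the spectral parameter by a subscript.

\begin{proposition}\label{P:bv}
Let $u\in X$. The spectral measures of $H$ at $u$ and at $u_x$ are absolutely continuous. For almost every $s$ the following holds as $\delta\to0$.
\begin{enumerate}
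\item $\Psi_{s+i\delta}\to\Psi_s$ in $W^{1,1}_\loc$, and for a.e.\ $y$ the curve $x\mapsto\Psi_s(x,y)$ is unbounded.
\item $\nabla Y_{s+i\delta}-i\to\nabla Y_s-i$ and $\nabla\tau_{s+i\delta}\to\nabla\tau_s$ in $L^2$, and $Y_{s+i\delta}\to Y_s$ locally uniformly.
\item Let $\Sigma_s$ be the essential range of $\Psi_s$. Then $Y_s$ and $\tau_s$ are harmonic outside $\Sigma_s$, and $Y_s=0$ on $\Sigma_s$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Q=I\times J$ be a unit square and $b(y)=1+\sup_x|u(x,y)|$. Then $\int_Jb^2\le C$. By (\ref{excess}) and $|\log|q||\le2|q|-\log|q|$,
\begin{equation}\label{major}
\int_Q\big(b|q|+|\log|q||\big)\le h_Q(\lambda):=3\int_Qb\Re q+3(A+D)\int_Jb-\int_Q\log|q| .
\end{equation}
The last integral is a locally bounded limit of harmonic functions of $\lambda$. So $h_Q$ is a positive harmonic function. By (\ref{logq}), $h_Q(i)\le C$ uniformly in $Q$.

Let $g\in C_c^\infty$ be real. Then $\langle R_\lambda u,g\rangle=\int(1-q)g$ and $\Re\langle R_\lambda u_x,g\rangle=\int g_x\log|q|$, while $\Im\langle R_\lambda u_x,g\rangle$ is the Poisson integral of a finite measure. Thus the moduli of both matrix elements have harmonic majorants. Transferred to the disc, these functions belong to the Hardy class $\mathcal H^1$. By the F.~and M.~Riesz theorem they are the Poisson integrals of their boundary values \cite{Duren}. Hence the mixed spectral measures at $(u,g)$ and $(u_x,g)$ are absolutely continuous. Since the $g$ are dense, the first assertion follows.

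By (\ref{major}), Fubini's theorem and the maximal theorem for $\mathcal H^1$, the function $b\sup_\delta|q_{s+i\delta}|$ is integrable on $Q\times\RR$ for the measure $dx\,dy\,ds/(1+s^2)$. Dominated convergence gives the convergence of $q$ and $uq$ in $L^1_\loc$ for a.e.\ $s$, and so that of $\Psi$. Also $\log|q_{s+i\delta}|$ stays bounded in $L^1_\loc$ for a.e.\ $s$.

By Fatou's lemma, $\int(1+s^2)^{-1}\int_Q\log^-|q_s|\,ds\le C$ for all $Q$. Applying it again, we get for a.e.\ $(y,s)$
\[
\liminf_{j\to\infty}\int_j^{j+1}\log^-|q_s|\,dx<\infty .
\]
By Jensen's inequality, $\int_0^\infty|q_s|\,dx=\infty$. Inequality (\ref{excess}) persists at $\delta=0$, so $\Re\Psi_s(x,y)\to\infty$ as $x\to\infty$. This proves part 1.

Let $g\in C_c^\infty$. For a.e.\ $s$, both $D(s+i\delta)$ and $\delta\|R_{s+i\delta}g\|^2$ are bounded. Given $\delta_k\to0$, use Proposition~\ref{P:rough} to choose $u^k\in C_c^\infty$ whose data at $s+i\delta_k$ differ from those of $u$ by $o(1)$. Lemma~\ref{L:comp} shows that $\nabla U_{s+i\delta}g$ converges in $L^2$, to the gradient of a function harmonic outside $\Sigma_s$.

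For $f=u$ or $u_x$, take $g_j\in C_c^\infty$ with $\sum\|f-g_j\|^2<\infty$. By (\ref{iso}),
\[
\int\lim_{\delta\to0}\|\nabla U_{s+i\delta}(f-g_j)\|^2ds\le\pi\|f-g_j\|^2 .
\]
The integrand therefore tends to zero for a.e.\ $s$ as $j\to\infty$, and the same convergence holds for $f$. The remaining statements follow from the equicontinuity of $Y$ and from (\ref{Ytau}).
\end{proof}

Different leaves could still have different limits, enclosing a region on which $Y_s=0$. The following lemma, proved in Section~\ref{S:est}, excludes this.

\begin{lemma}\label{L:lake}
For almost every $s$, the set $\{Y_s=0\}$ has no interior points.
\end{lemma}

Let $\Gamma$ be a Jordan curve through $\infty$, and let $f$ map its two sides conformally onto $\CC^\pm$, fixing $\infty$. By \cite{Wang}, the Loewner energy of $\Gamma$ is
\[
I^L(\Gamma)=\frac1\pi\int_{\CC\setminus\Gamma}\left|\frac{f''}{f'}\right|^2 .
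\]
Smooth curves on the sphere have finite energy. A curve of finite energy is a $K$-quasicircle, with $K$ controlled by a bound for $I^L$ \cite[Section 2]{RW}.

\begin{theorem}[Nonlinear Plancherel formula]\label{T:curves}
Let $u\in X$. For almost every $s$, the set $\Gamma_s=\{Y_s=0\}$ is a quasicircle through $\infty$ which contains $\Sigma_s$. Moreover $Y_s=\Im f_s$, where $f_s$ maps the two sides of $\Gamma_s$ conformally onto $\CC^\pm$, and
\begin{equation}\label{AD}
A(s)=\int_{\CC\setminus\Gamma_s}|f_s'-1|^2,\qquad D(s)=\pi I^L(\Gamma_s).
\end{equation}
The spectral measures of $-H$ at $u$ and at $u_x$ are $\pi^{-1}A(s)\,ds$ and $I^L(\Gamma_s)\,ds$. In particular (\ref{planch0}) holds. Both measures depend only on the curves $\Gamma_s$, each taken up to translation.
\end{theorem}
\begin{proof}
Choose $\delta_k\to0$ and $u^k\in C_c^\infty$ as in the previous proof, so that $\Psi^k$, $Y^k$, $\nabla Y^k$ and $\nabla\tau^k$ converge to the corresponding boundary values. On each side of a leaf, the harmonic extension of its tangent angle is $-\arg f'$. By Dirichlet's principle, every leaf satisfies $\pi I^L\le\|\nabla\tau^k\|^2$. So the leaves are $K$-quasicircles with a fixed $K$.

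Pass to a subsequence with $\Psi^k\to\Psi_s$ a.e., and take a point $P$ of convergence. By compactness of normalized quasiconformal maps, the leaves through $\Psi^k(P)$ subconverge to a quasicircle through $\Psi_s(P)$ and $\infty$. We have $Y_s\ge0$ on one side of it and $Y_s\le0$ on the other. By Lemma~\ref{L:lake} it is the boundary of $\overline{\{Y_s>0\}}$. It is therefore independent of $P$, and it contains $\Sigma_s$.

On its two sides, $\pm Y_s$ are positive harmonic functions which vanish on the curve. Hence $Y_s=\Im f_s$ and $\nabla Y_s=i\overline{f_s'}$. In the limit (\ref{grad}) gives $\nabla\tau_s=-\nabla\arg f_s'$. Quasicircles have zero area, so Proposition~\ref{P:bv} yields (\ref{AD}) and the formulas for the measures. Finally, $\Gamma_s$ determines $f_s'$ on each side up to a real factor, which is fixed by the condition $f_s'-1\in L^2$.
\end{proof}

\section{The inverse problem}
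\subsection{The regular solutions}\label{S:reg}
\begin{definition}
A \emph{regular spectral datum} is a function $\chi\in C_c^\infty(\RR^2;\CC)$ such that $\gamma(\xi,s)=\xi+\chi(\xi,s)$ embeds $\RR$ into $\CC$ for every $s$.
\end{definition}

As in \cite{GSW}, the inverse problem is to find a real $\beta\in W^{1,2}(\RR,ds)$ such that
\begin{equation}\label{inv}
\omega:=\beta+\chi(\psi,s)\in\mathcal H^2,\qquad\psi:=x-sy-s^2t+\beta .
\end{equation}
Then $\Psi=x-\lambda y-\lambda^2t+\omega$ has the boundary values $\gamma(\psi,s)$.

\begin{proposition}\label{P:reg}
For a regular datum, (\ref{inv}) has a unique solution for every $(x,y,t)\in\RR^3$. The function $v=\pi^{-1}\int\Im\chi(\psi,s)\,ds$ is a smooth solution of (\ref{pav}), and $\Psi$ satisfies (\ref{lax}). For fixed $\lambda\in\CC^+$, locally uniformly in $t$,
\begin{equation}\label{decay}
|\partial_{x,y}^\alpha\partial_t^jv|+|\partial_{x,y}^\alpha\partial_t^j\omega|\le C_{\alpha j}(1+r)^{-1-|\alpha|}.
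\end{equation}
The map $\Psi(\cdot,\cdot,t,\lambda)$ is a diffeomorphism of $\RR^2$ onto $\CC$, and $x\mapsto\psi$ is an increasing diffeomorphism of $\RR$.
\end{proposition}

These are the \emph{regular solutions}. By (\ref{decay}), $\Psi_x-1=-R_\lambda u$. So at each time $\Psi$ is the eigenfunction of Section 3, up to an additive constant, and the spectral curves of $u(t)$ are translates of $\gamma(\RR,s)$. By Theorem~\ref{T:curves}, regular solutions conserve $A(\lambda)$, $D(\lambda)$, $\|u\|$ and $\|u_x\|$.

\begin{proposition}\label{P:dense}
The initial values $u(0)$ of regular solutions are dense in $X$.
\end{proposition}

\begin{lemma}\label{L:stab}
Let $v$ and $\tilde v$ be regular solutions, with $\|u(0)\|_X\le E$. Then
\begin{gather}
\sup_{x_0}\int_{-T}^T\int_{\RR^2}\frac{w^2}{1+(x-x_0)^2}\le C(E,T),\label{smooth}\\
\sup_{|t|\le T}\|u(t)-\tilde u(t)\|\le C(E,T,\tilde v)\,\|u(0)-\tilde u(0)\| .\label{stab}
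\end{gather}
\end{lemma}
These three statements are proved in Section~\ref{S:est}.

\subsection{Evolution of the spectral curves}
Spectral data on the real axis are not continuous under weak limits. We need a form of their conservation that holds for complex $\lambda$ and depends only on the energy.

\begin{proposition}\label{P:causal}
Given $E,T,S,\varepsilon>0$, there is $C_\varepsilon$ with the following property. For every regular solution with $\|u(0)\|_X\le E$, and for $|t|\le T$, $|\lambda|\le S$, the functions $Y^t_\lambda$ attached to $u(t)$ satisfy
\begin{equation}\label{causal}
\sup_z|Y^t_\lambda(z+c)-Y^0_\lambda(z)|\le\varepsilon A(\lambda)+C_\varepsilon\delta .
\end{equation}
Here $c\in\CC$ does not depend on $\varepsilon$, and $|c|$ is bounded in terms of $E$, $T$ and $\lambda$.
\end{proposition}
\begin{proof}
We use $\Psi$ as normalized in (\ref{inv}). The constant $c$ is then the difference of its means over $[0,1]^2$ at the two times. Constants below may depend on $E,T,S$.

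We have $\omega_t=\lambda\omega_y+wq$. By (\ref{smooth}), the mean of $\omega$ over a unit square changes by at most $C(1+\|q-1\|)$ on $[-T,T]$, where $\|q-1\|^2=A(\lambda)/\delta\le E^2/\delta^2$. This bounds $c$. Let $P=(x,y,t)$, $P'=(x+\xi,y+\eta,0)$ and $\rho=1+|\xi|+|\eta|$. Together with (\ref{growth}), we get for $\Delta=\omega(P',\cdot)-\omega(P,\cdot)$
\begin{equation}\label{Delta}
|\Delta(\lambda)|\le C\big(1+\sqrt{A(\lambda)/\delta}\big)\sqrt\rho .
\end{equation}
In the same way $|\Delta|\le C\sqrt\rho$ on any fixed compact subset of $\CC^+$.

Given $z$, choose $P$ and $P'$ with $\Psi(P,\lambda)=\Psi(P',\lambda)=z$. We must estimate $\delta|\eta|$. Assume $t>0$; for $t<0$ one replaces $G$ below by $-G$. By (\ref{lax}), the real vector field
\[
V=\partial_t-(2s+u)\partial_y-(w+|\lambda+u|^2)\partial_x
\]
satisfies, for every value $\mu$ of the spectral parameter,
\[
V\Psi(\cdot,\mu)=-(\mu-\lambda)(\mu-\bar\lambda)\,\Psi_x(\cdot,\mu).
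\]
Taking $\mu=\lambda$, we see that $P'$ and $P$ lie on one trajectory of $V$. For real $\mu$ we get $V\psi<0$. So $\Psi(P,\mu)$ precedes $\Psi(P',\mu)$ on the curve $\gamma(\cdot,\mu)$. Put
\[
G(\mu)=\Psi(P',\mu)-\Psi(P,\mu)=\xi-\mu\eta+\mu^2t+\Delta(\mu).
\]
By (\ref{excess}) on the real axis, for a.e.\ real $\mu$,
\[
\Re G(\mu)\ge-\int_\RR(|\Psi_x|-\Re\Psi_x)(x',0,0,\mu)\,dx'\ge-\sqrt{A(\mu)D(\mu)} ,
\]
and $\int\sqrt{AD}\,d\mu\le\pi E^2$.

Integrate this inequality against the probability density $\frac2\pi((\mu-K)^2+1)^{-2}$, which has mean $K$ and variance $1$. By residues, $\Delta$ contributes $\Delta(K+i)-i\Delta'(K+i)$. Hence $\xi-K\eta\ge-C_K\sqrt\rho$. The same holds with $-K$ in place of $K$, so
\begin{equation}\label{cone}
K|\eta|\le|\xi|+C_K\sqrt\rho\le2\rho+C_K' .
\end{equation}
On the other hand, $G(\lambda)=0$ and (\ref{Delta}) give $\rho\le C(1+|\eta|+A(\lambda)/\delta)$, with $C$ independent of $K$. For large $K$, (\ref{cone}) now yields $|\eta|\le\varepsilon A(\lambda)/\delta+C_\varepsilon$.
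\end{proof}

\begin{theorem}[No loss of energy]\label{T:rigid}
Let $v^n$ be regular solutions with $u^n(0)\to u_0$ in $X$. Let $t_n$ be bounded, and suppose that $u^n(t_n)\rightharpoonup\tilde u$ in $X$. Then for almost every $s$ the spectral curve of $\tilde u$ is a translate of that of $u_0$. Moreover $u^n(t_n)\to\tilde u$ strongly in $X$.
\end{theorem}
\begin{proof}
Let $Y,A$ refer to $u_0$, and $\tilde Y$ to $\tilde u$. For fixed $\lambda$, Lemma~\ref{L:sa} and Proposition~\ref{P:rough} allow us to pass to the limit in (\ref{causal}), along a subsequence for which $c$ converges. Hence, for a.e.\ $s$,
\[
\sup_z|\tilde Y_{s+i\delta}(z+c_\delta)-Y_{s+i\delta}(z)|\to0\qquad\text{as }\delta\to0,
\]
with some constants $c_\delta$.

If $c_\delta$ has a finite limit point $c$, then $\tilde Y_s(\cdot+c)=Y_s$. Otherwise $c_\delta\to\infty$. Since $\nabla\tilde Y_{s+i\delta}-i$ converges in $L^2$, its translates by $c_\delta$ tend weakly to zero, and so $\nabla Y_s=i$. By symmetry $\nabla\tilde Y_s=i$, and both curves are horizontal lines.

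In either case the curves are translates of each other. By Theorem~\ref{T:curves},
\[
\|\tilde u\|_X=\|u_0\|_X=\lim\|u^n(t_n)\|_X ,
\]
so the weak convergence is strong.
\end{proof}

\subsection{The Cauchy problem}
\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{Parts 1 and 2.} By Proposition~\ref{P:dense} there are regular solutions with $u^n(0)\to u_0$. Consider any such sequence. The $u^n$ are bounded in $L^\infty(\RR;X)$. By (\ref{weak}) and (\ref{smooth}), $\frac d{dt}\int u^n\phi$ is bounded in $L^2(-T,T)$ for each $\phi\in C_c^\infty$. So, along a subsequence, $w^n\rightharpoonup w$ in $L^2_\loc$, and $u^n(t_n)\rightharpoonup u(t)$ in $X$ whenever $t_n\to t$.

By Theorem~\ref{T:rigid} the last convergence is strong. This means that $u\in C(\RR;X)$ and $u^n\to u$ in $C([-T,T];X)$. The relations (\ref{weak}), $u_y=w_x$ and (\ref{smooth}), and the conservation laws, pass to the limit. This proves part 1, and part 2 for regular $v^n$. For admissible $v^n$, replace $v^n$ by a regular solution whose $x$-derivative is $1/n$-close in $C([-n,n];X)$.

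\emph{Part 3.} We first show that $u$ determines $w$. Let $\vartheta\in C_c^\infty(\RR)$ have integral $1$, and put $w_N=N^{-1}\int\vartheta(x/N)w\,dx$. By (\ref{smooth}), $w_N$ is bounded in $L^2(\RR\times[-T,T])$. By (\ref{weak}), $\partial_yw_N\to0$ in distributions. Therefore
\begin{equation}\label{mean}
w_N\rightharpoonup0\qquad\text{as }N\to\infty .
\end{equation}
Together with $w_x=u_y$, this determines $w$.

Let $\mathcal O_j$ be the set of data for which the admissible $u$ form a set of diameter less than $1/j$ in $C([-j,j];X)$. It is open by part 2. By (\ref{stab}) it contains all regular initial values, which are dense. The required set is $\bigcap_j\mathcal O_j$.

\emph{Part 4.} The assumption says that $u_0$ lies in the domain of $H(0)$, with $H(0)u_0=\partial_yv_0+u_0^2$. By Theorems~\ref{T:curves} and~\ref{T:rigid}, the spectral measure of $H(t)$ at $u(t)$ does not depend on $t$. So $g(t)=H(t)u(t)$ exists and has constant norm. Since $g_x=u_y+(u^2)_x$ is continuous in $t$ as a distribution, $g$ is weakly continuous. Hence $g\in C(\RR;L^2)$.

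The function $w+u^2-g$ does not depend on $x$, and by (\ref{mean}) it vanishes. Thus $(u,w)\in C(\RR;L^1_\loc)$, with initial value $\nabla v_0$. It remains to give $v(t)$ the same mean over $[0,1]^2$ as $v_0$.
\end{proof}

\section{Summary and concluding remarks}
For a potential of finite energy, the direct problem has two steps.
\begin{itemize}
\item The resolvent of $H$ gives the complex eigenfunction and its foliation.
\item As $\lambda$ approaches the real axis, the leaves merge into the curves $\Gamma_s$, which account for all the energy.
\end{itemize}
The Cauchy problem is also solved in two steps.
\begin{itemize}
\item Regular spectral data give global smooth solutions for a dense set of data.
\item Estimate (\ref{causal}) shows that their weak limits keep the curves, up to translation. The limits are therefore strong.
\end{itemize}

\begin{remark}
We never use injectivity of the map $u\mapsto\{\Gamma_s\}$ on $X$, and we do not claim it. Two admissible solutions with the same datum have, at every time, the same curves up to translation. Whether they must coincide is left open.
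\end{remark}

\section{The analytic estimates}\label{S:est}

\textbf{Proof of Lemma~\ref{L:sa}.}
We use a commutator argument in the manner of \cite{DL}. Let $J$ be convolution in $x$ with an even smooth probability density rescaled to $[-1/N,1/N]$. Write $|\cdot|_2$ for the norm in $L^2(dx)$, and note that $u\in L^2_yL^\infty_x$. Let $Hf=g$, $F=Jf$ and $e=uF-J(uf)$. Then
\[
F_y=G_x,\qquad G=Jg+e-uF\in L^2+L^1_yL^2_x .
\]
For $|x-x'|\le1/N$ we have $|u(x,y)-u(x',y)|\le N^{-1/2}\epsilon_N(y)$, where $\epsilon_N\le|u_x|_2$ and $\epsilon_N\to0$ a.e. Also $\sup_x|F|\le CN^{1/2}|f|_2$. Therefore
\[
|e|_2\le N^{-1/2}\epsilon_N|f|_2,\qquad|e_x|_2\le CN^{1/2}|u_x|_2|f|_2 .
\]
It follows that
\[
\frac d{dy}|F|_2^2=2\Re\int(Jg+e)_x\bar F\,dx-\int u_x|F|^2dx
\]
is bounded in modulus by $CN|g|_2|f|_2+CN^{1/2}|u_x|_2|f|_2|F|_2$. Integration gives
\begin{equation}\label{supF}
\sup_y|F|_2\le CN^{1/2}.
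\end{equation}
By dominated convergence, $\iint|eF|\to0$ as $N\to\infty$.

For the Fourier transforms in $x$ we have $\partial_y|\hat F|^2=-2\xi\Im(\hat G\overline{\hat F})$. Integrating in $y$ for fixed $\xi\neq0$, we get $\Im\iint G\bar F=0$. Since $u$ is real, $\Im\langle Jg,Jf\rangle\to0$. So $\langle Hf,f\rangle$ is real, and $H$ is symmetric.

Now let $u^n\rightharpoonup u$ and $f^n\rightharpoonup f$, with $H^nf^n$ bounded. For fixed $N$, the $Jf^n$ are bounded in $W^{1,1}_\loc$. By (\ref{supF}) they are bounded in $L^\infty_yL^2_x\cap L^2_yL^\infty_x\subset L^4$. So they converge in $L^2_\loc$. Since $\|(1-J)(\phi u^n)\|\le C/N$ for $\phi\in C_c^\infty$, we obtain $u^nf^n\to uf$ in distributions.

Consequently, any weak limit of $f^n=(H^n+\lambda)^{-1}g$, with $\lambda\notin\RR$, solves $(H+\lambda)f=g$. For $u^n\in C_c^\infty$ the operator $H^n$ is self-adjoint, being a bounded real perturbation of a real Fourier multiplier. Thus $H\pm i$ are onto, and $H$ is self-adjoint. For general $u^n$ the same argument gives weak resolvent convergence. For self-adjoint operators this implies strong resolvent convergence. \qed

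\medskip
\textbf{Proof of Lemma~\ref{L:comp}.}
Weak convergence to the stated limit follows from (\ref{iso}). By (\ref{osc}), the sets $\Psi^k(\operatorname{supp}g)$ lie in a fixed disc $B$. Take any $k'>k$, and let $\phi_k$ be $U^kg-U^{k'}g$ minus its mean over $2B$. Then $\phi_k\rightharpoonup0$ in $W^{1,2}(2B)$, and
\[
\|\nabla\phi_k\|^2=\int g_x\big(\phi_k(\Psi^k)-\phi_k(\Psi^{k'})\big).
\]
It suffices to show that $\phi_k(\Psi^k)\to0$ in $L^1(\operatorname{supp}g)$; the other term is treated identically.

Apply the divergence theorem to the field $i\varphi e^{i\tau}$ on one side of a leaf. For a compactly supported Lipschitz function $\varphi\ge0$, this gives
\begin{equation}\label{trace}
\int_\RR\varphi(\Psi)|q|\,dx\le\int_\CC\big(|\nabla\varphi|+\varphi|\nabla\tau|\big).
\end{equation}
Fix $K>0$ and put $\varphi_k=\vartheta\,(e^{K|\phi_k|}-1)$, where $\vartheta\in C_c^\infty(2B)$ is nonnegative and equals $1$ on $B$. By Trudinger's inequality, $e^{K|\phi_k|}$ is bounded in every $L^p(2B)$. So $\varphi_k\to0$ in every $L^p$ with $p<\infty$, and $\nabla\varphi_k$ is bounded in $L^{3/2}$. Applying (\ref{trace}) to $\varphi_k^2$, we get $\int\varphi_k^2(\Psi^k)|q^k|\,dx\to0$ uniformly in $y$.

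On $B$ we have $e^{2K|\phi_k|}\le2(1+\varphi_k^2)$. Hence, on $\operatorname{supp}g$,
\[
2K|\phi_k(\Psi^k)|\le\log2+\varphi_k^2(\Psi^k)|q^k|+\log^-|q^k| .
\]
Thus $\limsup\int_{\operatorname{supp}g}|\phi_k(\Psi^k)|\le C/K$, and $K$ is arbitrary. \qed

\medskip
\textbf{Proof of Lemma~\ref{L:lake}.}
Fix $s$ as in Proposition~\ref{P:bv}, and drop the subscript $s$. The unbounded curves $\Psi(\cdot,y)$ lie in $\Sigma$, and their union is dense in it. So $\Sigma\cup\{\infty\}$ is connected, and the components of $\CC\setminus\Sigma$ are simply connected. We show that $\Sigma$ has zero area and that each component has infinite area. Since $\nabla Y-i\in L^2$, the harmonic function $Y$ is then nonconstant in each component, which proves the lemma. The facts on quasiconformal maps used below can be found in \cite{AIM}.

\emph{Step 1.} By compactness there is $m>1$ such that every $m$-quasiconformal homeomorphism of $\CC$ fixing $0$ and $1$ moves the points of the unit circle by at most $1/2$. Put $\kappa=(m-1)/(m+1)$.

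Let $\lambda_k=s+i/k$ and $\tilde\lambda_k=s+im/k$. Choose $u^k\in C_c^\infty$ so close to $u$ that its data at $\lambda_k$ and at $\tilde\lambda_k$ both converge as in Proposition~\ref{P:bv}. Along a subsequence, $e^{i\tau^k}$ and $e^{i\tilde\tau^k}$ converge a.e., and the limits differ by a constant factor. By (\ref{grad}) they agree where $\nabla Y\ne0$. So both equal $e^{i\tau}$, for a suitable choice of the constant in $\tau$.

By the chain rule, $\Theta_k=\tilde\Psi^k\circ(\Psi^k)^{-1}$ has the Beltrami coefficient
\[
-\frac{\tilde\lambda_k-\lambda_k}{\tilde\lambda_k-\bar\lambda_k}\,\frac{q^k}{\overline{q^k}}=-\kappa e^{2i\tau^k},
\]
and its inverse has the coefficient $\kappa e^{2i\tilde\tau^k}$. Both $\Psi^k$ and $\tilde\Psi^k$ tend to the nonconstant function $\Psi$. So a subsequence of $\Theta_k$ converges to an $m$-quasiconformal homeomorphism $\Theta$ which fixes every point of $\Sigma$. Since the coefficients converge a.e., those of $\Theta$ and $\Theta^{-1}$ are $-\kappa e^{2i\tau}$ and $\kappa e^{2i\tau}$.

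The differential of $\Theta$ is the identity a.e.\ on $\Sigma$, whereas $\kappa\ne0$. Hence $\Sigma$ has zero area.

\emph{Step 2.} Suppose that a component $\Omega$ has finite area. Then $d(z)=\operatorname{dist}(z,\Sigma)$ is bounded on $\Omega$. For $z\in\Omega$, let $a\in\Sigma$ be a nearest point. By connectedness there is $a'\in\Sigma$ with $|a-a'|=d(z)$. The choice of $m$ gives
\begin{equation}\label{step}
|\Theta^{\pm1}(z)-z|\le d(z)/2 .
\end{equation}
In particular $\Theta(\Omega)=\Omega$.

Since $\tau$ is harmonic in $\Omega$, there are holomorphic functions $\Lambda$ and $\zeta$ on $\Omega$ with $\Im\Lambda=-\tau$ and $\zeta'=e^\Lambda$. In the local coordinate $\zeta$, the maps $\Theta$ and $\Theta^{-1}$ have the constant coefficients $-\kappa$ and $\kappa$. The first fact gives, locally, $\zeta\circ\Theta=F(\Re\zeta+im\Im\zeta)$ with $F$ holomorphic. The second shows that $F'$ is real, hence constant. Since $\Omega$ is connected,
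\[
\zeta\circ\Theta=\alpha(\Re\zeta+im\Im\zeta)+\alpha'\quad\text{in }\Omega,\qquad\alpha\in\RR\setminus\{0\},\ \alpha'\in\CC .
\]
One of $|\alpha|$ and $m|\alpha|$ differs from $1$. So for a suitable $z_0$, with $z_n=\Theta^n(z_0)$, the sequence $|\zeta(z_n)|$ grows exponentially as $n\to+\infty$ or as $n\to-\infty$.

By (\ref{step}), however, the segments $[z_n,z_{n+1}]$ have bounded Euclidean length and bounded hyperbolic length in $\Omega$. A holomorphic function with finite Dirichlet integral grows at most like the square root of the hyperbolic distance. Since $|\Lambda'|=|\nabla\tau|\in L^2$, we have $|\Lambda|\le C\sqrt{1+|n|}$ on $[z_n,z_{n+1}]$. Hence $|\zeta(z_n)|\le Ce^{C\sqrt{|n|}}$, a contradiction. \qed

\medskip
\textbf{Proof of Proposition~\ref{P:reg}.}

\emph{Step 1: uniqueness and the linearization.} Let $\Pi_+$ be the projection onto $\mathcal H^2$ and $\Pi_-=1-\Pi_+$. Suppose that $k\in1+W^{1,2}(\RR)$ has no zeros and has winding number zero. Then $k=k_+k_0$, where $k_+=\exp(2i\Pi_+\arg k)$ and $k_0>0$. The equation $\Pi_-(k\beta)=f$ is equivalent to $\Pi_-(k_0\beta)=\Pi_-(f/k_+)$. So $\beta\mapsto\Pi_-(k\beta)$ is an isomorphism of the real space $W^{1,2}$ onto $\Pi_-W^{1,2}$.

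The quotient $(\gamma(\xi,s)-\gamma(\xi',s))/(\xi-\xi')$ has no zeros on $\RR^3$, so it has a continuous logarithm. The branch can be chosen to tend to zero as $(\xi,s)\to\infty$ with $\xi-\xi'$ bounded. For two solutions of (\ref{inv}) we therefore have $\omega_1-\omega_2=k(\beta_1-\beta_2)$ with $k$ as above. This proves uniqueness. The same argument with $k=\gamma_\xi(\psi,s)$ shows that the linearization is invertible. By the implicit function theorem, solutions depend smoothly on $(x,y,t)$.

\emph{Step 2: existence.} We use the following theorem \cite{Sh,Fo}. Let $C_\zeta$, $|\zeta|=1$, be a smooth family of smooth Jordan curves, each surrounding $0$. Consider the zero-free holomorphic functions $f$ on the disc, smooth up to the boundary, with $f(\zeta)\in C_\zeta$ for $|\zeta|=1$. Their graphs over the closed disc are pairwise disjoint, and each point $(\zeta,z)$ with $z\in C_\zeta$ lies on one of them.

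Identify $\CC^+$ with the disc, take $B>\sup|\chi|$, and put $\mathcal M(z)=(z-iB)/(z+iB)$. Let $C_s$ be the closure of $\mathcal M(\gamma(\RR,s)-x+sy+s^2t)$. These curves satisfy the hypotheses. They all contain $1$, and they equal the unit circle for large $|s|$. Take the solution with $f(\infty)=-1$. Its graph misses that of the solution $1$. So $\omega=\mathcal M^{-1}\circ f$ is smooth on the closed disc and vanishes at $\lambda=\infty$. It solves (\ref{inv}).

\emph{Step 3: the Lax pair.} Since $\Im\omega$ has compact support in $s$,
\[
\omega(\lambda)=\frac1\pi\int\frac{\Im\chi(\psi,s')}{s'-\lambda}\,ds'=-\frac v\lambda+O(\lambda^{-2}).
\]
With $k=\gamma_\xi(\psi,s)$, the function $\Psi_x/k_+=k_0\psi_x$ is real on $\RR$ and lies in $1+\mathcal H^2$. It therefore equals $1$. Thus $\Psi_x\ne0$ and $\psi_x>0$.

The quotients $\Psi_y/\Psi_x$ and $(\Psi_t-\lambda\Psi_y)/\Psi_x$ are real on $\RR$, so they extend to entire functions. At infinity they equal $-\lambda-v_x+O(\lambda^{-1})$ and $v_y+O(\lambda^{-1})$. This gives (\ref{lax}), and cross-differentiation gives (\ref{pav}).

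\emph{Step 4: decay.} Let $|t|\le T$. If $|x|\ge C(1+|y|)$, the solution is $\beta=\omega=0$. In the remaining region put $\epsilon=1/|y|$, $a=x/y$ and $\lambda=a+\epsilon\mu$. Then $a$ is bounded for $|y|\ge1$. For $\pm y>0$, (\ref{inv}) becomes
\[
\beta(\mu)+\chi\big(\mp\mu-(a+\epsilon\mu)^2t+\beta(\mu),\,a+\epsilon\mu\big)\in\mathcal H^2 .
\]
For bounded $\beta$ the second term is supported in a fixed interval. So this equation is smooth in $(\beta,a,\epsilon,t)$, also at $\epsilon=0$.

At $\epsilon=0$ it is solved by the conformal map of $\CC^+$ onto one side of $\gamma(\RR,a)$ which has the expansion $\mp\mu-a^2t+O(1/\mu)$. Step 1 applies to this equation as well. Hence the solution is smooth in $(a,\epsilon,t)$ up to $\epsilon=0$. The integral formulas now show that $v$ and $\omega(\lambda)$ are $\epsilon$ times smooth functions of $(a,\epsilon,t)$. This proves (\ref{decay}).

Finally, $\Psi(\cdot,\cdot,t,\lambda)$ and $x\mapsto\psi$ are proper local diffeomorphisms, hence diffeomorphisms. \qed

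\medskip
\textbf{Proof of Proposition~\ref{P:dense}.}
The functions $u_0=\partial_xv_0$ with $v_0\in C_c^\infty$ are dense in $X$, so it suffices to approximate them. Let $\chi$ be given by (\ref{bdry}). Problem (\ref{shift}) is the conformal welding of a smooth diffeomorphism that is the identity outside an interval. Its solution gives an embedding $\gamma=\xi+\chi$ and depends smoothly on parameters \cite{Gakhov,AIM}.

By \cite[Proposition 3.2]{GSW}, for large $\pm s$ the function $s^2\sigma(|s|\xi,s)$ is smooth in $(\xi,1/s)$ and is supported in a fixed interval. Rescaling (\ref{shift}), we see that $s^2\chi(|s|\xi,s)$ is also smooth in $(\xi,1/s)$. It continues holomorphically to a fixed neighborhood of $\xi=\infty$, where it vanishes. Hence
\begin{equation}\label{chi}
|\partial_\xi^j\partial_s^l\chi|\le C_{jl}(1+|s|)^{-1}(1+|s|+|\xi|)^{-1}.
\end{equation}
Let $\vartheta\in C_c^\infty(\RR)$ equal $1$ on $[-1,1]$. Put $\chi_n=\vartheta(\xi/n)\vartheta(s/n)\chi$, $\gamma_n=\xi+\chi_n$ and $e_n=\chi-\chi_n$. By (\ref{chi}), $e_n$ and its derivatives tend to zero in $L^\infty$, in $L^2(d\xi\,ds)$ and in $L^2_sL^\infty_\xi$.

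\emph{Step 1: the norms.} For large $n$, the part of $\gamma(\RR,s)$ where $e_n\ne0$ is a graph, $C^1$-close to the real axis, and no other point of the curve has the same real part. A function $a(\xi)$ supported there extends to the plane by $\hat a(z)=a(\xi(\Re z))\vartheta(\Im z)$. This extension satisfies $\|\nabla\hat a\|\le C\|a\|_{W^{1,2}}$ and $\|\nabla\hat a\|_\infty\le C\|a\|_{C^1}$.

The map $K_n(z)=z-\hat e_n(z)$ is a diffeomorphism, its differential tends uniformly to the identity, and $K_n\circ\gamma=\gamma_n$. So $\chi_n$ is a regular datum. Let $u^n$ be the initial value of the corresponding solution.

By (\ref{AD}) and Dirichlet's principle, $A(s)$ and $D(s)$ are the least Dirichlet integrals of functions equal on the curve to $\Im z$ and to the tangent angle, respectively. Let $h$ and $\tau$ be the minimizers for $\gamma$, and put $a_n=\arg(\partial_\xi\gamma/\partial_\xi\gamma_n)$. Then
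\[
(h-\Im\hat e_n)\circ K_n^{-1}\qquad\text{and}\qquad(\tau-\hat a_n)\circ K_n^{-1}
\]
are competitors for $\gamma_n$. Integrating in $s$ and using Theorem~\ref{T:curves}, we get $\limsup\|u^n\|_X\le\|u_0\|_X$.

\emph{Step 2: the weak limit.} Fix $(x,y)$ and let $t=0$. By Section~\ref{S:outline}, $\beta=\varphi_--x+sy$ solves (\ref{inv}) for $\chi$. The linearization at $\beta$ is invertible, by Step 1 of the previous proof. The maps $\beta\mapsto e_n(x-sy+\beta,s)$ tend to zero in $C^1$ on bounded subsets of $W^{1,2}$. By the implicit function theorem and uniqueness, $\omega^n(x,y,\cdot)\to\omega(x,y,\cdot)$ in $\mathcal H^2$.

By Proposition~\ref{P:rough}, any weak limit point of $u^n$ has the same eigenfunction as $u_0$. Since $\lambda+u=-\Psi_y/\Psi_x$, it equals $u_0$. Together with Step 1, this gives $u^n\to u_0$ in $X$. \qed

\medskip
\textbf{Proof of Lemma~\ref{L:stab}.}
This is a weighted estimate of Kato's type \cite{Kato}. The differences $a=u-\tilde u$ and $b=w-\tilde w$ satisfy $a_y=b_x$ and
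\[
a_t+b_y+ua_y-wa_x=b\tilde u_x-a\tilde u_y .
\]
Let $p(x)=2+\arctan(x-x_0)$, so that $|p''|\le p'$, and put $B^2=\iint p'b^2$. Multiply by $2pa$ and integrate, using $u_y=w_x$ and (\ref{decay}):
\[
\frac d{dt}\iint pa^2+B^2=-\iint p'(b+\tilde w)a^2+2\iint pa(b\tilde u_x-a\tilde u_y).
\]
We have $\frac d{dy}\int p'a^2dx=-2\int(p'a)_xb\,dx$, so $\sup_y\int p'a^2dx\le C\|a\|_XB$. Also $\int\sup_xa^2\,dy\le\|a\|\|a_x\|$. Since $\|a\|_X$ is bounded by the conservation laws, $\iint p'a^4\le C\|a\|B$. Therefore
\[
\Big|\iint p'ba^2\Big|\le CB^{3/2}\|a\|^{1/2}\le\tfrac14B^2+C\|a\|^2 .
\]
For $x_0=0$, (\ref{decay}) gives $|\tilde u_x|\le C\sqrt{p'}$, so the other terms on the right obey the same bound. For $\tilde v=0$ they vanish, whatever $x_0$ is. In both cases
\[
\frac d{dt}\iint pa^2+\tfrac12B^2\le C\iint pa^2 .
\]
Gronwall's inequality gives (\ref{stab}) and (\ref{smooth}) for $t\ge0$. For $t\le0$ use the weight $2-\arctan(x-x_0)$. \qed

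\begin{thebibliography}{99}
\bibitem{AIT} A. Ai, M. Ifrim and D. Tataru, ``The time-like minimal surface equation in Minkowski space: low regularity solutions'', Invent. Math. {\bf 235} (2024), 745--891.
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \textit{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.
\bibitem{DL} R. J. DiPerna and P.-L. Lions, ``Ordinary differential equations, transport theory and Sobolev spaces'', Invent. Math. {\bf 98} (1989), 511--547.
\bibitem{Duna} M. Dunajski, ``A class of Einstein--Weyl spaces associated to an integrable system of hydrodynamic type'', J. Geom. Phys. {\bf 51} (2004), 126--137.
\bibitem{Duren} P. L. Duren, \textit{Theory of $H^p$ Spaces}, Academic Press, 1970.
\bibitem{Fo} F. Forstneri\v c, ``Polynomial hulls of sets fibered over the circle'', Indiana Univ. Math. J. {\bf 37} (1988), 869--889.
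\bibitem{Gakhov} F. D. Gakhov, \textit{Boundary Value Problems}, Pergamon Press, 1966.
\bibitem{GS} P. G. Grinevich and P. M. Santini, ``Nonlocality and the inverse scattering transform for the Pavlov equation'', arXiv:1507.08205.
\bibitem{GSW} P. G. Grinevich, P. M. Santini and D. Wu, ``The Cauchy problem for the Pavlov equation'', Nonlinearity {\bf 28} (2015), 3709--3754; arXiv:1310.5834.
\bibitem{Kato} T. Kato, ``On the Cauchy problem for the (generalized) Korteweg--de Vries equation'', Adv. Math. Suppl. Stud. {\bf 8} (1983), 93--128.
\bibitem{KLV} R. Killip, T. Laurens and M. Vi\c san, ``Sharp well-posedness for the Benjamin--Ono equation'', Invent. Math. {\bf 236} (2024), 999--1054.
\bibitem{LM} C. LeBrun and L. J. Mason, ``The Einstein--Weyl equations, scattering maps, and holomorphic disks'', arXiv:0806.3761.
\bibitem{MS1} S. V. Manakov and P. M. Santini, ``A hierarchy of integrable PDEs in $2+1$ dimensions associated with $1$-dimensional vector fields'', Theor. Math. Phys. {\bf 152} (2007), 1004--1011.
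\bibitem{MS2} S. V. Manakov and P. M. Santini, ``On the solutions of the second heavenly and Pavlov equations'', J. Phys. A {\bf 42} (2009), 404013.
\bibitem{Pavlov} M. V. Pavlov, ``Integrable hydrodynamic chains'', J. Math. Phys. {\bf 44} (2003), 4134--4156.
\bibitem{RW} S. Rohde and Y. Wang, ``The Loewner energy of loops and regularity of driving functions'', Int. Math. Res. Not. (2021); arXiv:1710.04959.
\bibitem{Sh} A. I. Shnirelman, ``The degree of a quasi-ruled mapping and a nonlinear Hilbert problem'', Mat. Sb. {\bf 89} (1972), 366--389.
\bibitem{ST} H. F. Smith and D. Tataru, ``Sharp local well-posedness results for the nonlinear wave equation'', Ann. of Math. {\bf 162} (2005), 291--366.
\bibitem{VW1} F. Viklund and Y. Wang, ``Interplay between Loewner and Dirichlet energies via conformal welding and flow-lines'', Geom. Funct. Anal. {\bf 30} (2020), 289--321; arXiv:1903.08525.
\bibitem{VW2} F. Viklund and Y. Wang, ``The Loewner--Kufarev energy and foliations by Weil--Petersson quasicircles'', arXiv:2012.05771.
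\bibitem{Wang} Y. Wang, ``Equivalent descriptions of the Loewner energy'', Invent. Math. {\bf 218} (2019), 573--621; arXiv:1802.01999.
\bibitem{Wu} D. Wu, ``The Cauchy problem for the Pavlov equation with large data'', arXiv:1501.05780.
\end{thebibliography}
\end{document}
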